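\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\hat c}

\title{Exact Envy-freeness up to Any $k$ Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ indivisible chores have to be divided among $n$ agents with additive costs. An allocation is envy-free up to any $k$ chores (EF$k$X) if each agent's envy disappears whichever $k$ chores are deleted from her bundle. For $k=1$ this is EFX, which was recently shown to be unattainable in general for every $n\ge4$. The known general results on EF$k$X for chores either lose a multiplicative factor or let $k$ grow linearly with $m$.

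We prove that an exact EF$k$X allocation of all the chores always exists for some $k=n^{O(n^2)}$ that depends on neither the number of chores nor their costs. Such an allocation can be computed in polynomial time. The existence result remains true if one of the agents has an arbitrary non-negative cost function.
\end{abstract}

\section{Introduction}

We consider the division of a set $S$ of $m$ indivisible chores among a set $N$ of $n$ agents, where agent $i$ has an additive cost function $c_i$. An agent envies another one if she finds the other's bundle cheaper than her own. Envy cannot always be avoided, so it is customary to measure it by the chores that the envious agent would have to drop.

Envy-freeness up to one chore (EF1) lets her drop her most expensive chore, and may therefore hide a large imbalance. Take two identical agents, one chore of cost $100$, and $100$ chores of cost $1$. Giving the large chore and half of the small ones to the same agent is EF1, although she does three quarters of the work. Envy-freeness up to any chore (EFX) excludes this, as it lets her drop only her cheapest chore. However, He and Tao~\cite{HT} showed that EFX allocations of additive chores need not exist.

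One way to relax EFX is to compare bundles up to a factor $\alpha>1$. This allows envy amounting to a constant fraction of a whole bundle. Another way, proposed for goods by Akrami, Rezvan and Seddighin~\cite{ARS}, keeps the comparison exact and lets the agent drop her $k$ cheapest chores. The resulting notion is called EF$k$X. The allocation above is not EF$k$X for any $k\le50$.

This leads to a basic question. \emph{For a given number of agents, is there a $k$ such that every additive instance has an EF$k$X allocation, or can the failure of EFX be made arbitrarily severe by adding chores?} We show that such a $k$ exists.

\subsection{Previous Work}

\paragraph{EFX allocations of chores.}
B\'erczi et al.~\cite{B+} proved that EFX allocations exist for identical monotone costs and for two agents. For additive costs they also exist when $m\le2n$~\cite{KMS} and when there are two types of chores~\cite{ALRS}. Christoforidis and Santorinaios~\cite{CS} gave a counterexample with superadditive costs, and He and Tao~\cite{HT} gave additive counterexamples for every $n\ge4$. As for approximations, the factor $O(n^2)$ of Zhou and Wu~\cite{ZW} was improved to $4$ by Garg, Murhekar and Qin~\cite{GMQ} and to $2$ by Garg and Murhekar~\cite{GM}. The factor $3+\eps$ is attainable in polynomial time~\cite{Mur,Q+}.

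\paragraph{EF$k$X allocations of chores.}
The closest work to ours is that of Qin, Fang, Li, Liu and Chen~\cite{Q+}. They compute $(2+1/k+\eps)$-approximate EF$k$X allocations in general, and exact EF$k$X allocations when $m\le2kn$. To our knowledge, no bound on $k$ independent of $m$ was known for any $n\ge4$. Table~\ref{tab} summarizes the situation.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
\hline
$k$ & Factor & Status\\ \hline
$1$ & $1$ & need not exist for $n\ge4$ \cite{HT}\\
$1$ & $2$ & exists \cite{GM}\\
any & $2+1/k+\eps$ & polynomial time \cite{Q+}\\
$\lceil m/(2n)\rceil$ & $1$ & polynomial time \cite{Q+}\\
$n^{O(n^2)}$ & $1$ & \textbf{polynomial time (Theorems \ref{thm:main} and \ref{thm:time})}\\ \hline
\end{tabular}
\caption{Complete EF$k$X allocations of chores with general additive costs.}
\label{tab}
\end{table}

\subsection{Our Results}

Let $n\ge2$, and let $\lambda$ be the smallest power of two that is at least $(3n)^{2n}$. Throughout the paper,
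\[
\rho=\lambda^n,\qquad \delta=\rho^{-10},\qquad k=\rho^{13}=n^{O(n^2)}.
\]

\begin{restatable}{thm}{thmmain}\label{thm:main}
Every instance with $n$ agents and non-negative additive costs has an EF$k$X allocation.
\end{restatable}

Every chore is allocated, and chores of zero cost count among the $k$ deleted ones. The proof is constructive.

\begin{restatable}{thm}{thmtime}\label{thm:time}
For rational costs, an EF$k$X allocation can be computed in time polynomial in the size of the input.
\end{restatable}

We do not determine the smallest possible $k$. In particular, our results do not decide whether a constant independent of $n$ suffices.

\subsection{Techniques: Old and New}

\paragraph{Prefixes, suffixes, and happiest agents.}
Parts of our proof resemble two ideas of B\'erczi et al.~\cite{B+}. Their EF1 algorithm puts the items on a line and stops where a comparison between the two sides changes sign. Their EFX algorithm gives new chores only to an agent who envies nobody, and keeps superfluous chores out of envious bundles.

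We also put the chores on a line, and stop at the first chore that is no longer negligible compared with the suffix starting at it. Let $\sigma$ be its size. Before this point, the unallocated suffix is always large enough to repair the rounding errors made so far, so the envy can be brought down to a bounded multiple of $\sigma$. The chores after this point go to an agent who envies nobody. The chores just before it are used to ensure that she envies nobody even after receiving them.

\paragraph{A common line.}
Agents with different costs do not agree on a line. We rescale their costs so as to maximize the total \emph{price}, where the price of a chore is its smallest rescaled cost. At the maximum, the agents agree up to the factor $\rho$ on all chores outside a set of very small price. That set may still be large and very costly to some agents. We pack it into a few piles whose holders end up without envy. The quantity that we maximize is a form of the dual Eisenberg--Gale objective for chores; see~\cite{BMSY,CKMN}.

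\paragraph{Borrowed tools.}
We repair errors by rent division, with shares of a block of chores playing the role of money. Shares valued equally by all agents are used in a similar way by Bei et al.~\cite{BLLLL}, and repeatedly dividing a shrinking residue is familiar from cake cutting~\cite{AM}. One agent is left out of the computation, as in rent division with a secretive agent~\cite{A+,ABR}. She either chooses first or takes a bounded number of chores. Fractional divisions are rounded by the usual linear algebra argument~\cite{BF}.

\subsection{Other Related Work}

For goods, EF2X allocations exist for restricted additive valuations~\cite{ARS} and for four agents~\cite{AGS}. Approximate EF$k$X allocations of goods are studied in~\cite{AKMV,FKW}. The basic tool for goods is a minimal envied subset. It has no direct counterpart for chores: a bundle would have to be costly enough for all agents and yet minimal for its holder, which may be impossible~\cite{HT}.

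\section{Preliminaries}

\subsection{Basic Notation}

Let $N=\{1,\dots,n\}$ and $c_i(X)=\sum_{e\in X}c_i(e)$, where $c_i(e)\ge0$. An \emph{allocation} is a partition $\pi=\langle\pi(1),\dots,\pi(n)\rangle$ of $S$ into possibly empty bundles. We are interested in the following property.
\begin{description}
\item[(EF$k$X)] For all $i,j\in N$ and all $K\subseteq\pi(i)$ with $|K|=\min\{k,|\pi(i)|\}$, we have $c_i(\pi(i)\setminus K)\le c_i(\pi(j))$.
\end{description}
The condition holds for agent $i$ if she envies nobody or has at most $k$ chores. It is not affected by multiplying $c_i$ by a positive number.

Agent $n$ is treated separately. We write $a=n-1$, $A=\{1,\dots,a\}$ and $A_0=A\cup\{0\}$. We use the inequalities $\lambda\ge81n^4$ and $\rho\ge\max\{\lambda,2^n\}$ without further mention.

\subsection{Even Families of Bundles}

Let $I$ be either $A$ or $A_0$. A matrix $C\in\mathbb R^{A\times I}$ is \emph{$\eps$-even} if, for every $a$-element set $I'\subseteq I$, there is a bijection $\mu:A\to I'$ such that
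\[
C_{i,\mu(i)}\le\min_{j\in I}C_{ij}+\eps\qquad\text{for all }i\in A.
\]
A family of bundles $(X_j)_{j\in I}$ is $\eps$-even if the matrix $(c_i(X_j))$ is. For $I=A_0$ this means that, whichever bundle agent $n$ takes, the others can be served with envy at most $\eps$. A $0$-even matrix remains so if its rows are multiplied by positive numbers, or if a constant is added to all entries.

The next two lemmas are standard; for the first, see~\cite{Leo,ABR}. We prove them in the form that we need.

\begin{lem}\label{lem:rent}
(a) Let $C\in\mathbb R^{A\times A_0}$, and let $W_j$ be the minimum of $\sum_iC_{i,\mu(i)}$ over the bijections $\mu:A\to A_0\setminus\{j\}$. Then $(C_{ij}+W_j)$ is $0$-even.

(b) If $C\in\mathbb R^{A\times I}$ is $\eps$-even, then there is an $x\in\mathbb R^I$ with $\sum_jx_j=0$ and $|x_j|\le n\eps$ for all $j$, such that $(C_{ij}+x_j)$ is $0$-even.
\end{lem}
\begin{proof}
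(a) Fix $j$ and a bijection $\mu$ attaining $W_j$. Let $i\in A$, $l=\mu(i)$ and $h\in A_0\setminus\{l\}$. Take the union, with multiplicities, of $\mu$ and a bijection attaining $W_h$, and replace the edge $il$ of $\mu$ by $ih$. In the resulting bipartite multigraph, columns $j$ and $l$ have degree one and all other vertices have degree two. It therefore splits into two matchings covering $A$, one avoiding $j$ and the other avoiding $l$. Hence $W_j+W_l\le W_j+W_h-C_{il}+C_{ih}$, that is, $C_{il}+W_l\le C_{ih}+W_h$.

(b) Let $u_i=\min_{j\in I}C_{ij}$. If $I=A$, add a column $0$ with entries $u_i$. The matrix stays $\eps$-even, since any agent may move to the new column. Now every $W_j$ lies between $\sum_iu_i$ and $\sum_iu_i+a\eps$. Let $x_j$ be $W_j$ minus the average of $(W_l)_{l\in I}$, and apply (a).
\end{proof}

\begin{lem}\label{lem:round}
Suppose that $c_i(e)\le u$ for all $i\in A$ and $e\in Q$. Let $(s_j)_{j\in I}$ be non-negative numbers with sum $1$. Then $Q$ has a partition $(Q_j)_{j\in I}$ with $|c_i(Q_j)-s_jc_i(Q)|\le n^2u$ for all $i\in A$ and $j\in I$.
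\end{lem}
\begin{proof}
Consider the polytope of vectors $y\ge0$ satisfying $\sum_jy_{ej}=1$ for $e\in Q$ and $\sum_ec_i(e)y_{ej}=s_jc_i(Q)$ for $i\in A$, $j\in I$. It contains the point $y_{ej}=s_j$. A vertex has at most $|Q|+n^2$ positive entries, so it splits at most $n^2$ chores. Assign these chores arbitrarily.
\end{proof}

\subsection{Weights and Prices}

Let $\mathcal W$ be the group of vectors $w\in\mathbb R^A$ whose entries are integer powers of two with product $1$. For $e\in S$ and $R\subseteq S$, define
\[
p_w(e)=\min_{i\in A}w_ic_i(e),\qquad
F(R)=\max_{w\in\mathcal W}\sum_{e\in R}p_w(e),\qquad
g(e)=\Big(\prod_{i\in A}c_i(e)\Big)^{1/a}.
\]
The maximum is attained: the sum is at most $\min_iw_i\cdot\max_ic_i(R)$, and only finitely many $w\in\mathcal W$ have $\min_iw_i$ above a given positive number. The function $F$ is monotone, and $p_w(e)\le g(e)$.

We call $e$ \emph{regular} for $w$ if $p_w(e)>0$ and $w_ic_i(e)\le\rho\,p_w(e)$ for all $i\in A$.

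\begin{lem}\label{lem:regular}
If $w$ attains $F(R)$, then the sum of $p_w(e)$ over the chores $e\in R$ that are not regular is at most $aF(R)/\lambda$.
\end{lem}
\begin{proof}
For $i\in A$, let $U_i=\{e\in R: w_ic_i(e)>\rho\,p_w(e)\}$. Define $w'\in\mathcal W$ by $w'_i=\lambda^{1-a}w_i$ and $w'_j=\lambda w_j$ for $j\ne i$. As $\rho\ge\lambda^a$, every $e\in U_i$ satisfies $p_{w'}(e)\ge\lambda p_w(e)$. Thus $\lambda\sum_{e\in U_i}p_w(e)\le F(R)$. A chore that is not regular has price zero or lies in some $U_i$.
\end{proof}

\section{Many Large Chores}

We first treat the situation in which a bounded number of chores outweigh all the others.

\begin{lem}\label{lem:large}
Let $S$ be partitioned into $B$ and $R$, where $|B|=\rho^{12}$ and $g(e)>\delta F(R)$ for all $e\in B$. Then an EF$k$X allocation exists.
\end{lem}
\begin{proof}
Put $H=\rho^{11}$. For $i\in A$, let $B_i$ consist of $n^2H$ chores of $B$ that are most costly for $i$, and let $\tau_i=\min_{e\in B_i}c_i(e)$. Since $|B|>n^3H$, some $e\in B$ lies in none of the sets $B_i$. Hence $\tau_i\ge c_i(e)>0$ for all $i$, and the geometric mean $\tau$ of the numbers $\tau_i$ satisfies $\tau\ge g(e)>\delta F(R)$.

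Partition $B$ into $n$ \emph{parts}, each containing at least $H$ chores of every $B_i$. This can be done greedily, as it requires only $anH<n^2H$ choices. Every part costs agent $i$ at least $H\tau_i$.

There is a $w\in\mathcal W$ with $w_i\ge\tau/(2\tau_i)$ for all $i$: round each $\tau/\tau_i$ down to a power of two, and then increase one entry to make the product $1$. Give each $e\in R$ to an agent attaining $p_w(e)$. Agent $i$ now has cost at most $F(R)/w_i\le2\tau_i/\delta$.

Call all agents of $A$ active. As long as an active agent $i$ envies another active agent $j$, move all chores of $j$ to $i$ and make $j$ inactive. Such a step at most doubles the cost of $i$, and there are fewer than $a$ steps. In the end the active agents do not envy each other, and each active agent $i$ has cost at most $2^a\tau_i/\delta\le H\tau_i$.

Finally, distribute the parts among agent $n$ and the inactive agents, giving at least one to each. These agents have at most $k$ chores, and the active agents envy nobody.
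\end{proof}

\section{Few Large Chores}

The main work is in the following lemma.

\begin{lem}\label{lem:small}
Let $S$ be partitioned into $B$ and $R$, where $|B|\le\rho^{12}$, $F(R)>0$, and $g(e)\le\delta F(R)$ for all $e\in R$. Then an EF$k$X allocation exists.
\end{lem}

The proof occupies the rest of this section. Take $w$ attaining $F(R)$, and replace $c_i$ by $w_ic_i/F(R)$ for each $i\in A$. Call $p(e)=\min_{i\in A}c_i(e)$ the \emph{price} of $e$, and extend $p$ additively. Then $p(R)=1$, and $p(e)\le\delta$ for $e\in R$. The regular chores satisfy
\begin{equation}\label{eq:reg}
0<p(e)\le c_i(e)\le\rho\,p(e)\qquad\text{for all }i\in A.
\end{equation}
By Lemma~\ref{lem:regular}, the other chores of $R$ have total price at most $a/\lambda$.

\subsection{Cutting the Line}

Let $f_1,\dots,f_q$ be the regular chores of $R$ in non-increasing order of price, and put $p(f_t)=0$ for $t>q$. Let $L=\rho^7$, and let $h$ be the smallest index with $p(f_{h+L})\ge p(f_h)/2$. Before index $h$, prices at least halve every $L$ steps. Therefore $f_1,\dots,f_{h-1}$ have total price at most $2L\delta\le1/\lambda$. In particular $h\le q$, and $\gamma=p(f_h)$ satisfies $0<\gamma\le\delta$. We partition $R$ into four sets:
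\begin{itemize}
\item $J$ consists of $f_1,\dots,f_{h-1}$ and the chores that are not regular;
\item $Z=\{f_h,\dots,f_{h+L-1}\}$;
\item $T$ is the shortest suffix of $f_1,\dots,f_q$ with price at least $\rho^5\gamma$;
\item $Q$ consists of the chores between $Z$ and $T$.
\end{itemize}
The chores after $Z$ have total price at least $1-n/\lambda-L\delta\ge3/4$, so $T$ does lie after $Z$. All chores of $Z\cup Q\cup T$ are regular and have price at most $\gamma$. Moreover,
\begin{equation}\label{eq:sizes}
p(J)\le\frac n\lambda,\qquad
\frac{\rho^7\gamma}2\le p(Z)\le\rho^7\gamma,\qquad
\rho^5\gamma\le p(T)\le2\rho^5\gamma,\qquad
p(Q)\ge\frac12.
\end{equation}
For $i\in A$ we write $\hc_i=c_i/c_i(Q)$, so that $\hc_i\le2c_i$.

The chores of $J$ may be arbitrarily cheap for their holders, so they will go only to agents without envy. To prepare for this, we pack them into piles so that no agent finds two piles cheap.

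\begin{cl}\label{cl:piles}
There are a partition $(P_j)_{j\in A}$ of $J$, a non-empty set $D\subseteq A$ with $P_j=\emptyset$ for $j\notin D$, and a number $\theta$ with $2n/\lambda\le\theta\le1/(3n^2)$, such that for every $i\in A$:
\begin{enumerate}
\item[(P1)] $\hc_i(P_i)\le\theta$;
\item[(P2)] $\hc_i(P_j)\le4n^2\theta$ holds for at most one $j\in D$.
\end{enumerate}
\end{cl}
\begin{proof}
Start with $D=A$ and $\theta=2n/\lambda$, and put each $e\in J$ into a pile $P_i$ with $c_i(e)=p(e)$. Then (P1) holds by~\eqref{eq:sizes}.

Suppose that (P2) fails for $i$ because of distinct $j,l\in D$. Replace $P_i$ by $P_i\cup P_j\cup P_l$, emptying the other piles involved. Replace $D$ by $(D\setminus\{j,l\})\cup\{i\}$ and $\theta$ by $9n^2\theta$. This preserves (P1) and decreases $|D|$. After at most $n-2$ such steps (P2) holds, and $\theta\le(9n^2)^{n-2}\cdot2n/\lambda\le1/(3n^2)$.
\end{proof}

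\subsection{A Fractional Division}

We now place the piles and decide what to do with $B$. For the moment, $Q$ is treated as divisible: a share $s$ of it adds $s$ to $\hc_i$ for every $i\in A$. Put $P_0=\emptyset$.

\begin{cl}\label{cl:frac}
There are $I\in\{A,A_0\}$, bundles $(X_j)_{j\in I}$ with $X_j\cap J=P_j$, and non-negative shares $(s_j)_{j\in I}$ with sum $1$, such that $C_{ij}=\hc_i(X_j)+s_j$ and $u_i=\min_{j\in I}C_{ij}$ satisfy the following.
\begin{enumerate}
\item[(F1)] The matrix $C$ is $0$-even.
\item[(F2)] For each $i\in A$, at most one $j\in D$ has $C_{ij}\le u_i+\theta$.
\item[(F3)] If $I=A_0$, the bundles partition $J\cup B$. If $I=A$, they partition $J$, and $u_i\le\hc_i(B)$ for all $i\in A$.
\end{enumerate}
\end{cl}
\begin{proof}
Let $b=\min_{i\in A}\hc_i(B)$ be attained by agent $y$, and put $\beta=1/a-2n\theta$.

\medskip\noindent\textbf{Case 1.} $b\le\beta$.

Let $I=A_0$, $X_y=P_y\cup B$, and $X_j=P_j$ for $j\ne y$. Put $\ell=(1+b)/n$, $s'_y=\ell-b$, and $s'_j=\ell$ for $j\ne y$. These numbers sum to $1$, and each is at least $(1-ab)/n\ge2a\theta\ge n\theta$. For all $i$ and $j$ we have
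\[
\hc_i(X_j)+s'_j\ge\ell+\hc_i(P_j),
\]
with equality when $j=0$ or $j=i$. By (P1), columns $0$ and $i$ are therefore both within $\theta$ of the minimum of row $i$. So this matrix is $\theta$-even. Lemma~\ref{lem:rent}(b) gives shares $s_j\ge0$ with sum $1$ and $|s_j-s'_j|\le n\theta$ for which (F1) holds.

Now $u_i\le C_{i0}\le\ell+n\theta$ and $C_{ij}\ge\ell-n\theta+\hc_i(P_j)$. Thus $C_{ij}\le u_i+\theta$ implies $\hc_i(P_j)\le(2n+1)\theta$, and (F2) follows from (P2).

\medskip\noindent\textbf{Case 2.} $b>\beta$.

For $t\in[\beta,\infty]$, define $M^t\in\mathbb R^{A\times A_0}$ by $M^t_{i0}=\min\{\hc_i(B),t\}$ and $M^t_{ij}=\hc_i(P_j)$ for $j\in A$. Let $W_j(t)$ be the values of Lemma~\ref{lem:rent}(a) for $M^t$. Put $d_j(t)=W_j(t)-W_0(t)$ and $d(t)=\sum_{j\in A}d_j(t)$.

Every entry of column $0$ lies between $\beta$ and $t$. By (P1), we get $0\le W_0(t)\le a\theta$ and $\beta\le W_j(t)\le t+a\theta$ for $j\in A$. Hence
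\[
d_j(t)\ge\frac1a-3n\theta\ge0\quad\text{for }j\in A,
\qquad\text{and}\qquad d(\beta)\le a(\beta+a\theta)<1.
\]

\noindent\textbf{Subcase 2.1.} $d(\infty)\le1$.
Let $I=A_0$, $X_0=B$, and $X_j=P_j$ for $j\in A$. Put $s_0=(1-d(\infty))/n$ and $s_j=s_0+d_j(\infty)$ for $j\in A$. The shares differ from the values $W_j(\infty)$ by a common constant, so Lemma~\ref{lem:rent}(a) gives (F1).

\smallskip\noindent\textbf{Subcase 2.2.} $d(\infty)>1$.
The function $d$ is continuous and is constant for large $t$, so $d(t)=1$ for some $t\ge\beta$. Let $I=A$, $X_j=P_j$ and $s_j=d_j(t)$. By Lemma~\ref{lem:rent}(a), the matrix $(M^t_{ij}+d_j(t))$, including column $0$, is $0$-even. Its bijection avoiding column $0$ gives both (F1) and $u_i\le M^t_{i0}\le\hc_i(B)$.

\smallskip
In both subcases, the shares $(s_j)_{j\in A}$ are at least $1/a-3n\theta$ each and at most $1$ in total. Any two of them thus differ by at most $3an\theta$. Also, $u_i\le C_{ii}\le\theta+s_i$. So for $j\in D$, the inequality $C_{ij}\le u_i+\theta$ implies $\hc_i(P_j)\le(2+3an)\theta\le4n^2\theta$. Again (F2) follows from (P2).
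\end{proof}

\subsection{Repairing the Rounding Errors}

Round the shares of $Q$ by Lemma~\ref{lem:round}, and add the resulting sets $Q_j$ to the bundles $X_j$. By~\eqref{eq:reg},
\begin{equation}\label{eq:rounded}
|c_i(X_j\cup Q_j)-c_i(Q)\,C_{ij}|\le n^2\rho\gamma\qquad\text{for all }i\in A,\ j\in I.
\end{equation}
By (F1), the bundles are now $2n^2\rho\gamma$-even. From here on, chores are only added to them. The next claim replaces the current error by one that depends only on the chores added last.

\begin{cl}\label{cl:step}
Suppose that the bundles are $\eps$-even. Let $V$ be a non-empty set of unallocated regular chores, each of price at most $v$, with $p(V)\ge n^2\eps$. Then $V$ can be distributed among the bundles so that they become $2n^2\rho v$-even.
\end{cl}
\begin{proof}
Divide row $i$ of the cost matrix by $c_i(V)\ge n^2\eps$. The result is $n^{-2}$-even. Take $x$ from Lemma~\ref{lem:rent}(b). As $|x_j|\le1/n$, the numbers $1/|I|+x_j$ are non-negative and sum to $1$. Adding these shares of $V$ makes the cost matrix $0$-even. Rounding them by Lemma~\ref{lem:round} changes each entry by at most $n^2\rho v$.
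\end{proof}

If $I=A_0$, distribute $Z$ by Claim~\ref{cl:step}; this is possible as $p(Z)\ge2n^4\rho\gamma$. If $I=A$, set $B\cup Z$ aside for agent $n$. In either case the bundles are $2n^2\rho\gamma$-even, and only $T$ remains.

Let $e_1,e_2,\dots$ be the chores of $T$ in non-increasing order of price, and let $r_t$ be the price of the suffix starting at $e_t$. Let $t^*$ be the first index with $r_{t^*}\le\rho^2p(e_{t^*})$. It exists, because the last chore satisfies this inequality. Write $\sigma=p(e_{t^*})$ and $r^*=r_{t^*}$. Then
\begin{equation}\label{eq:switch}
r^*\le\rho^2\sigma,\qquad\text{and}\qquad p(e_t)<r_t/\rho^2\quad\text{for all }t<t^*.
\end{equation}

\begin{cl}\label{cl:sweep}
There is an index $t<t^*$ with $\rho^2r^*<r_t\le4\rho^2r^*$ such that $e_1,\dots,e_{t-1}$ can be distributed to make the bundles $r_t/(2n^2)$-even.
\end{cl}
\begin{proof}
We maintain an index $t$ such that the chores before $e_t$ are distributed, the bundles are $r_t/(2n^2)$-even, and $r_t>\rho^2r^*$. The last condition implies $t<t^*$. The invariant holds for $t=1$, since $r_1\ge\rho^5\gamma$ exceeds both $4n^4\rho\gamma$ and $\rho^4\sigma$.

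Suppose that $r_t>4\rho^2r^*$. Let $V=\{e_t,\dots,e_{t'-1}\}$ be the shortest block starting at $e_t$ with price at least $r_t/2$. By~\eqref{eq:switch},
\[
r_{t'}\ge r_t/2-p(e_t)\ge r_t/4>\rho^2r^*.
\]
Claim~\ref{cl:step} applies to $V$, and leaves an error of at most
\[
2n^2\rho\,p(e_t)\le\frac{8n^2r_{t'}}\rho\le\frac{r_{t'}}{2n^2}.
\]
So the invariant holds for $t'>t$. We repeat this step until $r_t\le4\rho^2r^*$.
\end{proof}

\subsection{The Final Allocation}

Let $(Y_j)_{j\in I}$ be the bundles given by Claim~\ref{cl:sweep}, and put $r=r_t$ and $\eps=r/(2n^2)$. The remaining chores of $T$ have total price $r$. If $I=D$, add all of them to an arbitrary bundle. Otherwise proceed as follows.
\begin{itemize}
\item Add the suffix starting at $e_{t^*}$ to one bundle with index in $D$.
\item Distribute $e_t,\dots,e_{t^*-1}$ among the bundles with index in $I\setminus D$, so that each receives price at least $r/(2n)$.
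\end{itemize}
The second step is possible. By~\eqref{eq:switch}, filling these bundles one after the other uses price at most $r/2+nr/\rho^2<r-r^*$, and the rest may go to any one of them. Denote the final bundles by $(Y'_j)_{j\in I}$.

If $I=A_0$, agent $n$ takes a final bundle that she finds cheapest. If $I=A$, she takes $B\cup Z$, which has at most $\rho^{12}+\rho^7\le k$ chores. In both cases her EF$k$X condition holds. As $(Y_j)$ is $\eps$-even, there is a bijection $\mu$ from $A$ to the remaining indices with
\begin{equation}\label{eq:mu}
c_i(Y_{\mu(i)})\le c_i(Y_l)+\eps\qquad\text{for all }i\in A,\ l\in I.
\end{equation}
Set $\pi(i)=Y'_{\mu(i)}$ for $i\in A$. All chores are now allocated. For the next three claims, fix $i\in A$ and write $j=\mu(i)$.

\begin{cl}\label{cl:outD}
If $j\notin D$, then agent $i$ satisfies the EF$k$X condition towards $Y'_l$ for every $l\in I$.
\end{cl}
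\begin{proof}
By \eqref{eq:reg}, \eqref{eq:switch}, \eqref{eq:mu} and Claim~\ref{cl:sweep},
\[
c_i(Y'_j)-c_i(Y'_l)\le\eps+\rho r\le2\rho r\le8\rho^5\sigma\le\rho^6\sigma.
\]
The bundle $Y'_j$ contains no chore of $J$ and none of the suffix starting at $e_{t^*}$. So each of its chores outside $B$ costs agent $i$ at least $\sigma$. Any $k$ chores of $Y'_j$ include at least $k-|B|\ge\rho^6$ such chores, and deleting them removes the envy.
\end{proof}

\begin{cl}\label{cl:inD}
If $j\in D$, then $c_i(Y'_j)\le c_i(Y'_l)$ for every $l\in I$.
\end{cl}
\begin{proof}
First let $l\notin D$. In the last step, the cost of bundle $j$ grew by at most $\rho r^*<r/\rho$, while that of bundle $l$ grew by at least $r/(2n)$. Since $\eps+r/\rho\le r/(2n)$, the statement follows from~\eqref{eq:mu}.

Now let $l\in D\setminus\{j\}$. By \eqref{eq:reg}, \eqref{eq:sizes} and \eqref{eq:rounded}, for every $j'\in I$ both $\hc_i(Y_{j'})$ and $\hc_i(Y'_{j'})$ differ from $C_{ij'}$ by at most
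\[
2\big(n^2\rho\gamma+\rho\,p(Z)+\rho\,p(T)\big)\le4\rho^8\gamma\le4\rho^{-2}=:\eta.
\]
Note that $2\eps\le\eta$ and $5\eta\le\theta$. Applying~\eqref{eq:mu} to a column attaining $u_i$ gives $C_{ij}\le u_i+3\eta$. By (F2) we then have $C_{il}>u_i+\theta$. Consequently,
\[
\hc_i(Y'_j)\le u_i+4\eta\le u_i+\theta-\eta<\hc_i(Y'_l).\qedhere
\]
\end{proof}

\begin{cl}\label{cl:last}
If $I=A$, then agent $i$ does not envy agent $n$.
\end{cl}
\begin{proof}
Let $l$ attain $u_i$. In this case only chores of $T$ were added to the bundles after the rounding of $Q$. By (F3) and~\eqref{eq:rounded}, we get $c_i(Y_l)\le c_i(B)+n^2\rho\gamma+\rho(p(T)-r)$. Using \eqref{eq:mu} and~\eqref{eq:sizes},
\begin{align*}
c_i(Y'_j)&\le c_i(Y_l)+\eps+\rho r\\
&\le c_i(B)+(n^2\rho+2\rho^6+\rho^5)\gamma\\
&\le c_i(B)+p(Z)\le c_i(B\cup Z).\qedhere
\end{align*}
\end{proof}

Claims~\ref{cl:outD}, \ref{cl:inD} and~\ref{cl:last} cover all comparisons made by the agents of $A$. This proves Lemma~\ref{lem:small}.\qed

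\section{Existence and Computation}

\thmmain*
\begin{proof}
Order the chores as $o_1,\dots,o_m$ with $g(o_1)\ge\dots\ge g(o_m)$, and let $R_t=\{o_{t+1},\dots,o_m\}$. Take the smallest $t\ge0$ such that $t=m$, or $t=\rho^{12}$, or $g(o_{t+1})\le\delta F(R_t)$. Put $R=R_t$ and $B=S\setminus R$, so that $|B|\le\rho^{12}$.

\medskip\noindent\textbf{Case 1.} $F(R)=0$.
Each chore of $R$ has cost zero for some agent of $A$; give it to such an agent. Give $B$ to agent $n$. The agents of $A$ envy nobody, and agent $n$ has at most $k$ chores.

\medskip\noindent\textbf{Case 2.} $F(R)>0$ and $g(o_{t+1})\le\delta F(R)$.
By the ordering of the chores, Lemma~\ref{l{l}em:small} applies.

\medskip\noindent\textbf{Case 3.} $F(R)>0$ and $g(o_{t+1})>\delta F(R)$.
Then $t=\rho^{12}$. By the minimality of $t$, every $o_s\in B$ satisfies $g(o_s)>\delta F(R_{s-1})\ge\delta F(R)$. Hence Lemma~\ref{lem:large} applies.
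\end{proof}

\begin{rem}
Agent $n$ always either receives at most $k$ chores or picks her favourite bundle, and her costs are used nowhere else. Theorem~\ref{thm:main} therefore holds even if $c_n$ is an arbitrary non-negative set function with $c_n(\emptyset)=0$.
\end{rem}

\thmtime*
\begin{proof}
If $m\le k$, every allocation is EF$k$X. So assume that $m>k$.

We first show how to find weights attaining $F(R)$ for a given set $R$. If $g$ vanishes on $R$, then $F(R)=0$. Otherwise $F(R)>0$, and by Lemma~\ref{lem:regular} every maximizer $w$ has a regular chore $e\in R$. The numbers $w_ic_i(e)$ have geometric mean $g(e)$ and lie within a factor $\rho$ of each other. So each $w_i$ lies within a factor $\rho$ of $g(e)/c_i(e)$. This leaves at most $(2\log_2\rho+1)^a\le\rho\le m$ candidates for each $e$, and we try all of them. Comparisons involving geometric means are made after taking $a$-th powers.

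The values $W_j$ are costs of minimum-cost matchings. In Subcase~2.2 of Claim~\ref{cl:frac}, $W_0(t)$ is constant. For $j\in A$ we have $W_j(t)=\min\{W_j(\infty),\,t+W'_j\}$, where $W'_j$ is the corresponding value when column $0$ is set to zero. Thus $d$ is piecewise linear with at most $a$ breakpoints, and $d(t)=1$ can be solved exactly.

Lemma~\ref{lem:round} requires a vertex of an explicitly given rational polytope. Claim~\ref{cl:step} is applied at most $m$ times, each time to integral bundles, so encoding lengths do not accumulate. All other steps are sorting and greedy procedures.
\end{proof}

\section{Conclusions}

Although EFX fails for additive chores, the extent of the failure is bounded in terms of the number of agents alone. Let $k^*(n)$ be the smallest value of $k$ for which EF$k$X allocations exist in all additive instances with $n$ agents. Together with~\cite{HT}, Theorem~\ref{thm:main} gives
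\[
2\le k^*(n)\le n^{O(n^2)}\qquad\text{for }n\ge4.
\]
The super-polynomial losses in our proof come from the factor $\rho=\lambda^n$ in Lemma~\ref{lem:regular} and from the merging of piles. We close with two questions.

\begin{qu}
Is $k^*(n)$ bounded by a polynomial in $n$, or even by a constant?
\end{qu}

\begin{qu}
Does a bound depending only on $n$ hold for monotone, non-additive costs?
\end{qu}

\end{document}
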